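\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\esd}{{\rm esd}}
\newcommand{\link}{{\rm link}}
\newcommand{\ii}{{\rm i}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}
\title[Local $h^*$-polynomials of dilates]
{Local $h^*$-polynomials of dilated lattice polytopes
and real-rootedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{Mathematics Subject Classifications}:
Primary: 52B20; Secondary: 05E45, 26C10}
\thanks{\textit{Key words and phrases}. Lattice polytope,
dilation, local $h^*$-polynomial, edgewise subdivision,
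real-rooted polynomial.}

\begin{abstract}
Beck and Stapledon conjectured, and Jochemko proved, that the
$h^*$-polynomial of the $r$th dilate of a $d$-dimensional lattice
polytope is real-rooted for $r \ge d$. Stanley's local
$h^*$-polynomial is also known to become real-rooted once $r$
exceeds some function of $d$. This paper determines the smallest
such function up to a constant factor: every $r \ge 60(d+1)$ works
for every $d$-dimensional lattice polytope, while
$r = \lfloor d/6 \rfloor$ fails for all $d \ge 30$. The same upper
bound is obtained for local $h$-polynomials of edgewise subdivisions
of rational triangulations of polytopes. The proof writes these
polynomials as nonnegative linear combinations of polynomials which
alternate in sign at $d$ explicit points, depending only on $d$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The local $h^*$-polynomial of a $d$-dimensional lattice polytope $P$
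measures the part of its Ehrhart $h^*$-polynomial which is not
accounted for by the proper faces. It goes back to
Stanley~\cite{Sta92} and is given by
\begin{equation} \label{eq:def}
\ell^*(P,x) = \sum_{Q \subseteq P} (-1)^{d - \dim Q} \,
h^*(Q,x) \, g([Q,P]^*,x).
\end{equation}
Here $Q$ runs through all faces of $P$, including the empty one, and
$g([Q,P]^*,x)$ is the toric $g$-polynomial of the dual of the
interval $[Q,P]$ in the face lattice (the terminology is explained
in Section~\ref{sec:pre}). The same polynomial was found by Borisov
and Mavlyutov~\cite{BM03} in the context of mirror symmetry. Its
coefficients are the Hodge numbers of the pure part of the primitive
middle cohomology of a nondegenerate hypersurface in the
$d$-dimensional complex torus with Newton polytope $P$. They are
nonnegative and symmetric, but they need not be unimodal; we refer
to \cite{BKN24, KS16} for more information.

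For the ordinary $h^*$-polynomial, dilation removes such
irregularities. Brenti and Welker~\cite{BW09} and Diaconis and
Fulman~\cite{DF09} showed that $h^*(rP,x)$ is real-rooted for large
$r$. Beck and Stapledon~\cite{BS10} proved that the threshold can be
chosen to depend only on $d$ and conjectured that $r \ge d$
suffices. Their conjecture was confirmed by Jochemko~\cite{Jo18}.

Less is known in the local case. Real-rootedness has been
established for certain simplices, such as dilated unimodular
simplices~\cite{Zh19} and $s$-lecture hall simplices~\cite{GS20}.
For arbitrary polytopes, Nill~\cite[Theorem~1.2]{Ni26} recently
proved that there is a constant, depending on $d$, such that
$\ell^*(P,x)$ is real-rooted whenever the lattice width of $P$
exceeds it. The width of $rP$ is at least $r$. Hence there is a
smallest positive integer $R(d)$ such that $\ell^*(rP,x)$ is
real-rooted for every $d$-dimensional lattice polytope $P$ and every
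integer $r \ge R(d)$. The local counterpart of the problem of Beck
and Stapledon is then the following.

\begin{question} \label{que:main}
How fast does $R(d)$ grow? In particular, does a dilation factor
which is linear in the dimension always suffice?
\end{question}

Our main result shows that it does, and that the linear order cannot
be improved.

\begin{theorem} \label{thm:main}
Let $P$ be a lattice polytope of dimension $d \ge 1$. For every
integer $r \ge 60(d+1)$, the polynomial $\ell^*(rP,x)$ has degree
$d$, a simple root at zero and $d-1$ distinct negative roots.
Moreover,
\[ d/6 < R(d) \le 60(d+1) \]
for every $d \ge 30$.
\end{theorem}

The constants have not been optimized, and we do not determine the
exact value of $R(d)$. Standard properties of real-rooted
polynomials yield the following statement, which applies equally to
the Hodge numbers mentioned above.

\begin{corollary} \label{cor:lc}
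Let $P$ be a lattice polytope of dimension $d \ge 1$ and let
$r \ge 60(d+1)$. Then, $\ell^*(rP,x)$ is $\gamma$-positive and its
coefficients in degrees $1, 2,\dots,d$ form a positive, strictly
log-concave sequence.
\end{corollary}

The combinatorial analogue of the $r$th dilation is the $r$-fold
edgewise subdivision $\esd_r(\Gamma)$ of a simplicial complex
$\Gamma$. Athanasiadis~\cite{Ath24} proved that $\esd_r(\Gamma)$ has
a real-rooted local $h$-polynomial whenever $\Gamma$ triangulates a
$d$-dimensional simplex and $r \ge d+1$. At the price of a constant
factor, our method allows the simplex to be replaced by a polytope.

\begin{theorem} \label{thm:esd}
Let $\Gamma$ be a triangulation, with rational vertices, of a
polytope $P$ of dimension $d \ge 1$. The local $h$-polynomial
$\ell_P(\esd_r(\Gamma),x)$ is real-rooted for every integer
$r \ge 60(d+1)$.
\end{theorem}

As in \cite{Ath24, Jo18}, the plan is to write the polynomial in
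question as a nonnegative linear combination of polynomials whose
roots are separated by a common set of points. When $P$ is a
simplex, the summands which we obtain are those studied in
\cite[Section~5]{Ath24}, where they are shown to have a common
interleaver for $r \ge d+1$. For other polytopes there is an
additional difficulty. The $g$-polynomials in
Equation~(\ref{eq:def}) are then nontrivial, their coefficients are
unbounded in fixed dimension and they change sign on the negative
axis.

To get around this, we triangulate $P$ and absorb the
$g$-polynomials into relative local $h$-polynomials. The constant
terms of the latter produce a main term for each facet of the
triangulation. By nonnegativity, all their other terms can be
charged to the facets as well, at a cost per facet which does not
depend on $P$ (Proposition~\ref{prop:reduction}). What remains is an
inequality between two explicit sums, in which the polytope no
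longer appears. We verify it at the points
\begin{equation} \label{eq:points}
\xi_m = - \exp \left( - \pi \cot \frac{\pi m}{d+1} \right),
\qquad m \in \{1, 2,\dots,d\}.
\end{equation}
This choice reflects the classical asymptotics for the roots of
Eulerian polynomials~\cite{So77}.

Section~\ref{sec:pre} fixes notation and states the results from the
literature which we need. Section~\ref{sec:dilations} carries out
the reduction just described, and Section~\ref{sec:estimates} proves
the resulting inequality. Theorems~\ref{thm:main} and~\ref{thm:esd}
are deduced in Section~\ref{sec:real}, which also contains the
example responsible for the lower bound on $R(d)$.

\section{Preliminaries}
\label{sec:pre}

This section reviews the polynomials associated to polytopes and
their triangulations which appear in the sequel. Detailed treatments
can be found in \cite{KS16, Sta92}. Throughout the paper, $d$ is the
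dimension of the polytope $P$ and $n = d+1$.

\subsection{Polynomials}
\label{subsec:polys}

A real polynomial $f(x)$ is \emph{symmetric with center $n/2$} if
$x^n f(1/x) = f(x)$. It is then \emph{$\gamma$-positive} if it is a
nonnegative linear combination of the polynomials
$x^i (1+x)^{n-2i}$. Real-rooted symmetric polynomials with
nonnegative coefficients are $\gamma$-positive; see
\cite[Section~7.3]{Bra15}. This fact and Newton's inequalities show
that Corollary~\ref{cor:lc} follows from Theorem~\ref{thm:main}.

Given a positive integer $r$, the \emph{Veronese operator} $\sS_r$
sends $f(x) = \sum_{p \ge 0} a_p x^p$ to
$\sS_r(f)(x) = \sum_{p \ge 0} a_{rp} x^p$. For $\xi \ne 0$ we have
\begin{equation} \label{eq:section}
\sS_r(f)(\xi) = \frac{1}{r} \sum_{\omega^r = \xi} f(\omega).
\end{equation}
This holds for polynomials, and for power series which converge
absolutely at the $r$th roots of $\xi$. We abbreviate
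\[ \rho(x) = 1 + x + \cdots + x^{r-1}, \qquad
   \beta(x) = \rho(x) - 1. \]

\subsection{Polytopes and triangulations}
\label{subsec:polytopes}

The \emph{$h^*$-polynomial} of a lattice polytope
$Q \subseteq \RR^d$ is defined by
\[ \sum_{p \ge 0} |pQ \cap \ZZ^d| \, x^p =
   \frac{h^*(Q,x)}{(1-x)^{\dim Q + 1}}. \]
The empty polytope has dimension $-1$ and
$h^*(\varnothing,x) = \ell^*(\varnothing,x) = 1$. The \emph{toric
$g$-polynomial} of an Eulerian poset $B$ of rank $k$ equals $1$ if
$k = 0$. Otherwise, it is the unique polynomial of degree less than
$k/2$ such that
\[ x^k g(B,1/x) = \sum_{y \in B} g([\hat{0},y],x) \,
   (x-1)^{k - {\rm rank}(y)}. \]
Its constant term is $1$, and it equals $1$ for Boolean lattices.
For $d \ge 1$, the polynomial $\ell^*(P,x)$ is symmetric with center
$n/2$, its constant term is zero and its linear coefficient is the
number of interior lattice points of $P$; see
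\cite[Section~7]{KS16}. In particular, its degree is at most $d$.

We identify a simplex $F$ with its vertex set, so that
$|F| = \dim F + 1$. If $F$ is a lattice simplex, then $\ell^*(F,x)$
is its \emph{box polynomial}: the coefficient $\ell^*_j(F)$ of $x^j$
counts the points
\[ \sum_{v \in F} \lambda_v \, (v,1) \in \ZZ^{d+1}
   \quad \text{with} \quad 0 < \lambda_v < 1 \ \text{ and } \
   \sum_{v \in F} \lambda_v = j. \]
Thus, $\ell^*_j(F) \ge 0$, with equality unless $0 \le j \le |F|$.

Let $\Gamma$ be a geometric triangulation of $P$. We regard
$\varnothing$ as a face of $\Gamma$ and call the $d$-dimensional
faces \emph{facets}. For $F \in \Gamma$, we let $N(F)$ be the number
of facets containing $F$ and $\sigma(F)$ be the smallest face of $P$
containing $F$. We call $F$ \emph{interior} if $\sigma(F) = P$. The
restriction of $\Gamma$ to a face $Q$ of $P$ is denoted by
$\Gamma_Q$. The \emph{$h$-polynomial} of a simplicial complex
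$\Delta$ whose maximal faces have $k$ vertices is
$h(\Delta,x) = \sum_{G \in \Delta} x^{|G|} (1-x)^{k-|G|}$. The
\emph{relative local $h$-polynomial} of $\Gamma$ at $F$ is
\begin{equation} \label{eq:relative}
\ell_P(\Gamma,F,x) = \sum_{\sigma(F) \subseteq Q \subseteq P}
(-1)^{d - \dim Q} \, h(\link_{\Gamma_Q}(F),x) \, g([Q,P]^*,x).
\end{equation}
For $F = \varnothing$ this is the \emph{local $h$-polynomial}
$\ell_P(\Gamma,x)$, which is symmetric with center $n/2$
\cite[Section~7]{Sta92}. Stanley's inversion formula for
$g$-polynomials \cite[Section~8]{Sta92} turns
Equation~(\ref{eq:relative}) into
\begin{equation} \label{eq:inverse}
h(\link_\Gamma(F),x) = \sum_{\sigma(F) \subseteq Q \subseteq P}
\ell_Q(\Gamma_Q,F,x) \, g([Q,P],x).
\end{equation}

The next statement is the only deep result on which our proofs
depend.

\begin{theorem} \label{thm:nonneg}
{\rm (\cite{Sta87}, \cite[Section~6]{KS16})}
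Let $\Gamma$ be a triangulation, with rational vertices, of a
polytope $P$. The polynomials $g([Q,P],x)$ and $\ell_P(\Gamma,F,x)$
have nonnegative coefficients for all faces $Q$ of $P$ and all
$F \in \Gamma$.
\end{theorem}

We will use it through the following consequence.

\begin{lemma} \label{lem:bound}
Under the same assumptions, let $\chi(F) = 1$ if $F \in \Gamma$ is
interior and $\chi(F) = 0$ otherwise. Then,
$\ell_P(\Gamma,F,x) = 1$ for every facet $F$ and
\[ | \ell_P(\Gamma,F,\xi) - \chi(F) | \le |\xi| \, N(F) \]
for every $F \in \Gamma$ and $\xi \in [-1,0]$.
\end{lemma}

\begin{proof}
The first claim is immediate from Equation~(\ref{eq:relative}).
Setting $x = 0$ in that equation and using the fact that the face
lattice of $P$ is Eulerian, we get $\ell_P(\Gamma,F,0) = \chi(F)$.
All summands in Equation~(\ref{eq:inverse}) have nonnegative
coefficients by Theorem~\ref{thm:nonneg}. Therefore, the
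coefficients of $\ell_P(\Gamma,F,x)$ are nonnegative and their sum
is at most $h(\link_\Gamma(F),1) = N(F)$. This implies the
inequality.
\end{proof}

We also need a standard half-open decomposition; see, for instance,
\cite{KV08}.

\begin{lemma} \label{lem:halfopen}
One can assign a face $\tau(T) \subseteq T$ to each facet $T$ of
$\Gamma$ so that the set of interior faces of $\Gamma$ is the
disjoint union of the intervals
$\{ F : \tau(T) \subseteq F \subseteq T \}$.
\end{lemma}

\begin{proof}
Choose an interior point $a$ of $P$ which lies on no hyperplane
spanned by a face of $\Gamma$. Let $\tau(T)$ consist of those
vertices of $T$ for which the corresponding barycentric coordinate
of $a$, with respect to $T$, is positive. This set is nonempty. Let
$y$ be a point in the relative interior of a nonempty face
$F \in \Gamma$. Then, $\tau(T) \subseteq F \subseteq T$ holds if and
only if $y + t(y-a)$ lies in the interior of $T$ for all small
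$t > 0$. There is exactly one such facet $T$ if $y$ is an interior
point of $P$, and there is none if $y$ lies on the boundary.
\end{proof}

\section{Dilations}
\label{sec:dilations}

In this section we fix a positive integer $r$ and a triangulation
$\Gamma$ of $P$ with rational vertices. For $G \in \Gamma$ and
$0 \le j \le |G|$ we set
\begin{equation} \label{eq:q}
q_{G,j}(x) = \sum_{G \subseteq F \in \Gamma} \ell_P(\Gamma,F,x) \,
\sS_r \left( x^j \rho(x)^{|G|} \beta(x)^{|F|-|G|} \right).
\end{equation}
These are the building blocks for the polynomials in
Theorems~\ref{thm:main} and~\ref{thm:esd}.

\begin{proposition} \label{prop:formula}
\begin{itemize}
\item[(a)] If the vertices of $\Gamma$ are lattice points, then
\[ \ell^*(rP,x) = \sum_{G \in \Gamma} \sum_{j=0}^{|G|}
   \ell^*_j(G) \, q_{G,j}(x). \]
\item[(b)] We have
$\ell_P(\esd_r(\Gamma),x) = q_{\varnothing,0}(x)$.
\end{itemize}
\end{proposition}

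\begin{proof}
For every face $Q$ of $P$, the simplices $rF$ with
$F \in \Gamma_Q$ triangulate $rQ$. The formula of Betke and
McMullen~\cite{BMc85} states that
\[ h^*(rQ,x) = \sum_{F \in \Gamma_Q} \ell^*(rF,x) \,
   h(\link_{\Gamma_Q}(F),x). \]
Substitution into Equation~(\ref{eq:def}) gives its known local form
(see \cite[Section~7]{KS16})
\begin{equation} \label{eq:localBM}
\ell^*(rP,x) = \sum_{F \in \Gamma} \ell^*(rF,x) \,
\ell_P(\Gamma,F,x).
\end{equation}
The coefficient $\ell^*_p(rF)$ counts the lattice points
$\sum_{v \in F} \mu_v (v,1)$ with $0 < \mu_v < r$ and last
coordinate $rp$. Given such a point, let $G$ be the set of
$v \in F$ for which $\mu_v$ is not an integer. The fractional parts
of the $\mu_v$ define a point counted by $\ell^*(G,x)$. The integer
parts range over $\{0, 1,\dots,r-1\}$ for $v \in G$ and over
$\{1,\dots,r-1\}$ for $v \in F \smallsetminus G$. Hence,
\begin{equation} \label{eq:simplex}
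\ell^*(rF,x) = \sS_r \Big( \sum_{G \subseteq F} \ell^*(G,x) \,
\rho(x)^{|G|} \beta(x)^{|F|-|G|} \Big).
\end{equation}
Equations~(\ref{eq:localBM}) and~(\ref{eq:simplex}) imply part (a).

The $r$-fold edgewise subdivision of a simplex $F$ has local
$h$-polynomial $\sS_r(\beta(x)^{|F|})$; see
\cite[Proposition~5.1]{Ath24}. Thus, by Stanley's locality formula
\cite[Theorem~3.2]{Sta92},
\[ h(\esd_r(\Gamma_Q),x) = \sum_{F \in \Gamma_Q}
   \sS_r(\beta(x)^{|F|}) \, h(\link_{\Gamma_Q}(F),x). \]
Substituting this expression into the definition of
$\ell_P(\esd_r(\Gamma),x)$ proves part (b).
\end{proof}

For $\xi \in [-1,0)$ and $k \in \{0, 1,\dots,n\}$ we now define the
real numbers
\begin{align}
M_k(\xi) & = \frac{1}{r} \sum_{\omega^r = \xi}
\frac{\omega^k}{(1-\omega)^n}, \label{eq:M} \\
E(\xi) & = \frac{|\xi|}{r} \sum_{\omega^r = \xi}
\frac{(1 + |1-\omega|)^n - 1}{|1-\omega|^n}. \label{eq:E}
\end{align}
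They depend on $n$ and $r$, but not on $P$ or $\Gamma$.

\begin{proposition} \label{prop:reduction}
Let $\xi \in [-1,0)$ and $m \in \ZZ$. If
$(-1)^m M_k(\xi) > E(\xi)$ for all $k \in \{0, 1,\dots,n\}$, then
$(-1)^m q_{G,j}(\xi) > 0$ for all $G \in \Gamma$ and
$0 \le j \le |G|$.
\end{proposition}

\begin{proof}
We set $\eta = -\xi$. For $\omega^r = \xi$ we have
$|\omega| \le 1$ and
\[ \rho(\omega) = \frac{1+\eta}{1-\omega}, \qquad
   \beta(\omega) = \frac{\omega+\eta}{1-\omega}. \]
In particular, $|\beta(\omega)| \le |\rho(\omega)|$. For
$F \supseteq G$, let $a_F$ be the value at $\xi$ of the polynomial
$\sS_r(x^j \rho(x)^{|G|} \beta(x)^{|F|-|G|})$. We write
$q_{G,j}(\xi) = A + B$, where
\[ A = \sum_{F \supseteq G} \chi(F) \, a_F, \qquad
   B = \sum_{F \supseteq G}
   \left( \ell_P(\Gamma,F,\xi) - \chi(F) \right) a_F. \]

By Lemma~\ref{lem:halfopen}, the interior faces containing $G$ are
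partitioned into the intervals $[\tau(T) \cup G, T]$, where $T$ runs
through the $N(G)$ facets containing $G$. Fix such a facet and let
$b = |\tau(T) \smallsetminus G|$, so that $j + b \le n$. Since
$1 + \beta(x) = \rho(x)$, Equation~(\ref{eq:section}) shows that the
contribution of the corresponding interval to $A$ equals
\[ \frac{1}{r} \sum_{\omega^r = \xi} \omega^j \rho(\omega)^{n-b}
   \beta(\omega)^b = \frac{(1+\eta)^n}{r} \sum_{\omega^r = \xi}
   \frac{\omega^j}{(1-\omega)^n}
   \left( \frac{\omega+\eta}{1+\eta} \right)^b. \]
By the binomial theorem, this is $(1+\eta)^n$ times a convex
combination of $M_j(\xi),\dots,M_{j+b}(\xi)$. Since $N(G) \ge 1$,
our assumption gives
\[ (-1)^m A > (1+\eta)^n N(G) E(\xi). \]

On the other hand, Lemma~\ref{lem:bound} implies that
\[ |B| \le \eta \sum_{F \supseteq G, \ |F| < n} N(F) \, |a_F|
   = \eta \sum_{T \supseteq G} \
   \sum_{G \subseteq F \subsetneq T} |a_F|, \]
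where $T$ again runs through facets. Each $T$ has $\binom{n}{c}$
faces with $n-c$ vertices, and for $|F| = n-c$ we have
\[ |a_F| \le \frac{1}{r} \sum_{\omega^r = \xi}
   |\rho(\omega)|^{n-c} \le \frac{(1+\eta)^n}{r}
   \sum_{\omega^r = \xi} |1-\omega|^{c-n}. \]
Summing over $1 \le c \le n$ we get
$|B| \le (1+\eta)^n N(G) E(\xi)$, so that $(-1)^m (A+B) > 0$.
\end{proof}

\section{Estimates}
\label{sec:estimates}

This section verifies the assumption of
Proposition~\ref{prop:reduction} at those
points~(\ref{eq:points}) which lie in the interval $[-1,0)$.

\begin{theorem} \label{thm:estimate}
Let $n \ge 4$ and $r \ge 60n$. Then,
$(-1)^m M_k(\xi_m) > E(\xi_m)$ for all integers $1 \le m \le n/2$
and $0 \le k \le n$.
\end{theorem}

For the rest of the section we fix $n, r, m, k$ as in the theorem
and set
\[ \varepsilon = \frac{n}{r} \le \frac{1}{60}, \qquad
   s = \pi \cot \frac{\pi m}{n}, \qquad z = s + \pi \ii. \]
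Thus, $\xi_m = -e^{-s}$ and
$z = \pi e^{\pi \ii m/n} / \sin(\pi m/n)$. Since
$\cot t \le 1/t$ and $\sin t \ge 2t/\pi$ for $0 < t \le \pi/2$, we
have
\begin{equation} \label{eq:sz}
0 \le s \le \frac{n}{m}, \qquad |z| \le \frac{\pi n}{2m}.
\end{equation}
The $r$th roots of $\xi_m$ are the numbers
$\omega_l = e^{-(s + \pi \ii l)/r}$, where $l$ is odd and
$-r < l \le r$. We write $D_l = |1 - \omega_l|$ and $D = D_1$. Then,
\begin{equation} \label{eq:Dl}
D_l^2 = 4 e^{-s/r} \left( \sinh^2 \frac{s}{2r} +
\sin^2 \frac{\pi l}{2r} \right),
\end{equation}
so that $D_l \ge D$ for all $l$. This formula and the inequality
$|1 - e^{-w}| \le |w|$, valid for ${\rm Re}(w) \ge 0$, give
\begin{equation} \label{eq:D}
\frac{s}{r} \, e^{-s/2r} \le D \le \frac{|z|}{r}.
\end{equation}
We will compare both sides of the desired inequality to the number
\[ L = \frac{1}{3} \, e^{-2 \varepsilon s} \, U, \qquad
   \text{where} \quad U = \frac{1}{r D^n}. \]

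\begin{lemma} \label{lem:error}
We have $E(\xi_m) < L$.
\end{lemma}

\begin{proof}
The inequalities $(1+D_l)^n - 1 \le n D_l (1+D_l)^{n-1}$ and
$D_l \ge D$ imply that
\begin{align*}
E(\xi_m) & \le \frac{n e^{-s}}{r} \sum_l (1 + D_l^{-1})^{n-1}
\le \frac{n e^{-s}}{r} \, (1 + D^{-1})^{n-3}
\sum_l (2 + 2 D_l^{-2}) \\
& = U e^{-s} \cdot nD \, (1+D)^{n-3} \cdot
\Big( 2 r D^2 + 2 D^2 \sum_l D_l^{-2} \Big).
\end{align*}
By~(\ref{eq:D}) we have $nD \le \varepsilon (s+\pi)$ and hence
$(1+D)^{n-3} \le e^{\varepsilon (s+\pi)}$. Since $s \le n$ and
$n \ge 4$, we also have
\[ r D^2 \le (s^2 + \pi^2)/r \le \varepsilon (s + \pi^2/4). \]
To bound the remaining sum, we take real parts in the identity
\[ \sum_l \frac{1 + \omega_l}{1 - \omega_l} =
   r \, \frac{1 + \xi_m}{1 - \xi_m} = r \tanh(s/2) \]
and obtain $(1 - e^{-2s/r}) \sum_l D_l^{-2} = r \tanh(s/2)$. Since
$1 - e^{-2s/r} \ge (2s/r) e^{-\varepsilon}$, it follows that
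\[ D^2 \sum_l D_l^{-2} \le e^\varepsilon (s^2 + \pi^2) \,
   \frac{\tanh(s/2)}{2s} \le
   e^\varepsilon \left( \frac{s}{2} + \frac{\pi^2}{4} \right). \]
This argument applies to every real $s \in (0,n]$, so the resulting
bound holds for $s = 0$ as well, by continuity. For
$\varepsilon \le 1/60$, these estimates show that
$2rD^2 + 2D^2 \sum_l D_l^{-2} \le 1.1 \, (s+5)$. Therefore,
\[ \frac{e^{2 \varepsilon s} E(\xi_m)}{U} \le
   1.1 \, \varepsilon e^{\pi \varepsilon} (s+\pi)(s+5) \,
   e^{-(1 - 3\varepsilon) s}. \]
The right-hand side is a decreasing function of $s \ge 0$, because
$1/\pi + 1/5 < 1 - 3\varepsilon$. Its value at $s = 0$ is at most
$(5.5 \pi / 60) \, e^{\pi/60} < 0.31$.
\end{proof}

The lower bound for $(-1)^m M_k(\xi_m)$ requires two arguments. For
large $m$, the two roots closest to $1$ dominate the
sum~(\ref{eq:M}). For small $m$, a single term dominates its power
series expansion.

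\begin{lemma} \label{lem:large}
If $n < 5m^2$, then $(-1)^m M_k(\xi_m) \ge L$.
\end{lemma}

\begin{proof}
Let $w = z/2r$. By~(\ref{eq:sz}) we have
$|w| \le \pi \varepsilon / 4m$, so that $|w| < 0.02$ and
$n |w|^2 < 4 \varepsilon^2$. The power series for $\sinh w$ shows
that the number $\kappa = (\sinh w)/w$ satisfies
$|\kappa - 1| \le |w|^2/5$. Hence, $|\arg \kappa| \le |w|^2$ and
$|\kappa|^2 \le 1.01$.

Since $1 - \omega_1 = (z/r) e^{-w} \kappa$, the number
$\omega_1^k (1 - \omega_1)^{-n}$ has argument
\[ - \pi m + \frac{\pi}{r} \left( \frac{n}{2} - k \right)
   - n \arg \kappa. \]
This differs from $-\pi m$ by at most
$\pi \varepsilon/2 + 4 \varepsilon^2 < 2 \varepsilon$, and
$\cos(2 \varepsilon) > 0.99$. The terms of~(\ref{eq:M}) for
$l = \pm 1$ are complex conjugates and all $\omega_l$ have modulus
$e^{-s/r}$. Consequently,
\begin{equation} \label{eq:twoterms}
(-1)^m M_k(\xi_m) \ge 2 e^{-ks/r} \, U \Big( 0.99 -
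\sum_{l \ge 3} (D/D_l)^n \Big),
\end{equation}
where the sum ranges over odd $l$ with $3 \le l \le r$.

For these $l$ we have $\sin(\pi l/2r) \ge l/r$. Moreover,
\[ \sinh^2 \frac{s}{2r} + \sin^2 \frac{\pi}{2r} = |\sinh w|^2
   \le \frac{1.01 \, |z|^2}{4r^2} \le \frac{12.5 \, n}{4r^2}, \]
since $|z|^2 < 5 \pi^2 n/4$ by~(\ref{eq:sz}).
Equation~(\ref{eq:Dl}) now gives
\[ \frac{D_l^2}{D^2} \ge 1 + \frac{4l^2 - \pi^2}{12.5 \, n}
   \ge 1 + \frac{4l^2 - 10}{12.5 \, n}. \]
We have $(1 + a/n)^{n/2} \ge (1 + a/4)^2$ for $a \ge 0$ and
$n \ge 4$, and thus
\[ (D/D_l)^n \le \left( \frac{12.5}{l^2 + 10} \right)^2. \]
This bound is less than $0.44$ for $l = 3$ and less than $0.13$ for
$l = 5$. By convexity of $t^{-4}$, its sum over odd $l \ge 7$ is at
most $12.5^2 \cdot \frac{1}{2} \int_6^\infty t^{-4} \, dt < 0.13$.
The sum in~(\ref{eq:twoterms}) is therefore less than $0.7$, and we
conclude that
$(-1)^m M_k(\xi_m) \ge 0.58 \, e^{-\varepsilon s} U \ge L$.
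\end{proof}

\begin{lemma} \label{lem:small}
If $n \ge 5m^2$, then $(-1)^m M_k(\xi_m) \ge L$.
\end{lemma}

\begin{proof}
We have $d = n-1 \ge 4m^2$. For $0 < y \le 1/2$,
\[ \pi \cot \pi y = \frac{1}{y} - \sum_{p \ge 1}
   \frac{2y}{p^2 - y^2} \ge \frac{1}{y} - \sum_{p \ge 1}
   \frac{2y}{p^2 - 1/4} = \frac{1}{y} - 4y. \]
Taking $y = m/n$ and noting that $4m/n < 1/m$, we get
\begin{equation} \label{eq:s}
d \le sm \le d+1.
\end{equation}
In particular, $s > 0$. Equation~(\ref{eq:section}), applied to
$x^k/(1-x)^n$, gives
\[ M_k(\xi_m) = \sum_{p \ge 0} (-1)^p u_p, \]
where $u_0 = 0$ if $k \ge 1$ and, in all other cases,
\[ u_p = e^{-sp} \binom{rp - k + d}{d} =
   \frac{e^{-sp} \, r^d}{d!} \prod_{t=1}^d (p + \delta_t),
   \qquad \delta_t = \frac{t-k}{r}. \]
Note that $|\delta_t| \le \varepsilon$. The ratio
$u_{p+1}/u_p = e^{-s} \prod_t (1 + 1/(p + \delta_t))$ is a
decreasing function of $p$, wherever it is defined. We estimate it
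near $p = m$ by means of the logarithmic mean inequalities
\[ \frac{1}{a + 1/2} \le \log \left( 1 + \frac{1}{a} \right)
   \le \frac{1}{\sqrt{a(a+1)}}, \qquad a > 0. \]
Since $(m - \varepsilon)(m + 1 - \varepsilon) \ge m^2 + 0.95 \, m
\ge (m + 1/3)^2$, the upper bound and~(\ref{eq:s}) give
\[ \log \frac{u_{m+1}}{u_m} \le - \frac{d}{m} + \frac{d}{m + 1/3}
   \le - \frac{d}{4m^2} \le -1. \]
Either $u_{m-1} = 0$, or else the lower bound with
$a = m - 1 + \varepsilon$ gives
\[ \log \frac{u_{m-1}}{u_m} \le \frac{d+1}{m} -
   \frac{d}{m - 0.48} \le \frac{1}{m} -
   \frac{1.92 \, m}{m - 0.48} \le \frac{1}{m} -
   1.92 \left( 1 + \frac{0.48}{m} \right) < -1.8. \]
The terms $u_p$ thus decrease as $p$ moves away from $m$ in either
direction. Since the signs alternate,
\begin{equation} \label{eq:oneterm}
(-1)^m M_k(\xi_m) \ge u_m - u_{m+1} - u_{m-1} \ge
(1 - e^{-1} - e^{-1.8}) \, u_m \ge 0.46 \, u_m.
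\end{equation}

It remains to compare $u_m$ to $U$. The lower bound in~(\ref{eq:D})
shows that
\[ \frac{u_m}{U} = r D^n u_m \ge
   \frac{(sm)^{d+1} e^{-sm}}{m \cdot d!}
   \left( 1 - \frac{\varepsilon}{m} \right)^d
   e^{-\varepsilon s/2}. \]
The function $y^{d+1} e^{-y}$ is increasing on $[d,d+1]$ and
$d! \le e \, d^{d+1/2} e^{-d}$. By~(\ref{eq:s}), the first factor on
the right is therefore at least $\sqrt{d}/(em) \ge 2/e$. The second
factor is at least
$e^{-\varepsilon d/(m - \varepsilon)} \ge
e^{-\varepsilon s/(1 - \varepsilon)}$. Hence,
$u_m \ge (2/e) \, e^{-2 \varepsilon s} U$. Since
$0.46 \cdot 2/e > 1/3$, the result follows from~(\ref{eq:oneterm}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
By Lemmas~\ref{lem:error}, \ref{lem:large} and~\ref{lem:small}, we
have $(-1)^m M_k(\xi_m) \ge L > E(\xi_m)$.
\end{proof}

\section{Real-rootedness}
\label{sec:real}

This section completes the proofs of the main results. The following
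proposition covers both of them.

\begin{proposition} \label{prop:roots}
Let $d \ge 3$ and $r \ge 60n$, and let $\Gamma$ be a triangulation
of $P$ with rational vertices. Suppose that $f(x)$ is a linear
combination of the polynomials $q_{G,j}(x)$ with nonnegative
coefficients, not all zero. If $f(x)$ is symmetric with center $n/2$
and $f(0) = 0$, then $f(x)$ has degree $d$ and exactly one root in
each of the intervals $(\xi_{m+1}, \xi_m)$ for $1 \le m \le d-1$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:reduction} and Theorem~\ref{thm:estimate} show
that $(-1)^m f(\xi_m) > 0$ for $1 \le m \le n/2$. Since
$\xi_{n-m} = 1/\xi_m$, the symmetry of $f(x)$ gives
$f(\xi_{n-m}) = \xi_m^{-n} f(\xi_m)$, and this number has sign
$(-1)^{n-m}$. Thus, $f(x)$ alternates in sign at the points
$0 > \xi_1 > \xi_2 > \cdots > \xi_d$ and has a root between any two
consecutive ones. Together with zero, this produces $d$ distinct
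roots. Since $f(x)$ is symmetric and $f(0) = 0$, its degree is at
most $d$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $d \ge 3$, choose any triangulation $\Gamma$ of $P$ whose
vertices are lattice points. By Proposition~\ref{prop:formula}~(a),
and since $\ell^*_0(\varnothing) = 1$,
Proposition~\ref{prop:roots} applies to $\ell^*(rP,x)$. For $d = 1$
and $d = 2$ we have $\ell^*(rP,x) = cx$ and
$\ell^*(rP,x) = cx(1+x)$, respectively, where $c > 0$ is the number
of interior lattice points of $rP$. This proves the first statement
and the upper bound on $R(d)$. The lower bound follows by taking
$r = \lfloor d/6 \rfloor$ in Example~\ref{ex:lower} below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:esd}]
The polynomial $\ell_P(\esd_r(\Gamma),x)$ is symmetric with center
$n/2$ and has zero constant term. This forces it to be real-rooted
when $d \le 2$. For $d \ge 3$, apply
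Propositions~\ref{prop:formula}~(b) and~\ref{prop:roots}.
\end{proof}

The polynomials in our last example are also the local
$h$-polynomials of edgewise subdivisions of the stellar subdivision
of a simplex. In that form they appear in
\cite[Example~5.2]{Ath24}, where nonreal roots are observed for
$n = 6$ and $r = 2$.

\begin{example} \label{ex:lower} \rm
Let $P$ be the simplex with vertices $e_1, e_2,\dots,e_d$ and
$-(e_1 + \cdots + e_d)$ in $\RR^d$. We show that $\ell^*(rP,x)$ has
a nonreal root whenever $5 \le r \le d/6$.

All proper faces of $P$ are unimodular and
$\ell^*(P,x) = x + x^2 + \cdots + x^d$. Hence, by
Equation~(\ref{eq:simplex}), $\ell^*(rP,x) = \sS_r(f)(x)$ for
\[ f(x) = (x + x^2 + \cdots + x^d) \, \rho(x)^n + \beta(x)^n. \]
By symmetry, the function
$\psi(\theta) = e^{-\ii n \theta/2} \, \ell^*(rP, e^{\ii \theta})$
takes real values for $\theta \in \RR$, and $\psi(0) > 0$. It
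suffices to show that $\psi(\theta) < 0$ for
$\theta = 3 \pi r/d \in (0, \pi/2]$, since then $\ell^*(rP,x)$ has a
root on the unit circle with argument in $(0,\pi/2)$.

The $r$th roots of $e^{\ii \theta}$ are the numbers
$\zeta_p = e^{2 \ii \varphi_p}$, where
$\varphi_p = (\theta + 2 \pi p)/2r$ and $0 \le p < r$. Let
$\varphi = \varphi_0 = 3\pi/2d$ and
\[ a = |\rho(\zeta_0)| = \frac{\sin(\theta/2)}{\sin \varphi}
   \ge 0.9 \, r > 4. \]
Since $\sin d\varphi = -1$ and $d \ge 30$, we have
\[ e^{-\ii n \theta/2} f(\zeta_0) = - \frac{a^n}{\sin \varphi} +
   \left( \frac{\sin (r-1) \varphi}{\sin \varphi} \right)^n
   \le \left( 1 - \frac{2d}{3\pi} \right) a^n < -a^n. \]
For $1 \le p < r$ we have
$3 \varphi \le \varphi_p \le \pi - 3 \varphi$, so that
$\sin \varphi_p \ge \sin 3\varphi \ge 2 \sin \varphi$. Therefore,
$|\rho(\zeta_p)| \le a/2$ and $|\beta(\zeta_p)| \le a/2 + 1 \le
3a/4$, which gives $|f(\zeta_p)| \le n (3a/4)^n$.
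Equation~(\ref{eq:section}) now yields
\[ r \psi(\theta) < \left( -1 + rn \, (3/4)^n \right) a^n, \]
and the right-hand side is negative because $r < n/6$ and
$n \ge 31$.
\end{example}

\end{document}
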